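\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcounter{step}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nextstep}[1]{\par\medskip\noindent\stepcounter{step}%
\fbox{\textbf{\thestep}}~\textbf{#1}\quad}
\newcommand{\startproof}{\setcounter{step}{0}\noindent\textbf{Proof}\quad}
\newcommand{\stopproof}{\hfill$\blacksquare$\par\bigskip}
\newcommand{\stopstep}{\hfill$\Box$\par}

\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\om}{\omega}
\newcommand{\omb}{\overline\omega}
\newcommand{\psib}{\overline\psi}
\newcommand{\Fb}{\overline F}
\newcommand{\gb}{\overline g}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
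\newcommand{\dvol}{\mathcal D_{\rm vol}}
\newcommand{\Id}{\mathrm{Id}}

\title{Steady 2D Euler flows and co-adjoint orbits:\\ a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
Near a non-degenerate steady flow on an annulus, each co-adjoint orbit carries
exactly one steady-state of the two-dimensional Euler equations. Choffrut and
\v Sver\'ak proved this with the Nash-Moser theorem. We give a short proof by
the contraction principle in the space of continuous vorticities. When the
steady-state equation is written in terms of the area enclosed by the
streamlines, there is no loss of derivatives. The proof uses only one of the
two original non-degeneracy conditions, and it gives a neighborhood which is
open in $C^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

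Let an ideal fluid fill a smooth bounded domain $\Om\subset\R^2$ diffeomorphic
to an annulus, with inner boundary $\Gamma_i$, outer boundary $\Gamma_o$, and
outward unit normal $N$. The circulation around $\Gamma_i$ is conserved, and we
fix its value $\gamma$ once and for all. The vorticity $\om$ then determines
the stream function $\psi=\psi_\om$ through
\begin{equation}\label{eq:stream}
\Delta\psi=\om,\qquad \psi_{|\Gamma_o}=0,\qquad
\psi_{|\Gamma_i}\ \text{is constant},\qquad
\int_{\Gamma_i}\frac{\partial\psi}{\partial N}=\gamma .
\end{equation}
With the Poisson bracket $\{u,v\}=u_{x_1}v_{x_2}-u_{x_2}v_{x_1}$, the Euler
equations read
\begin{equation}
\om_t+\{\psi_\om,\om\}=0 .
\end{equation}
A \textbf{steady-state} is a function $\om\in C^\infty(\Omb)$ with
$\{\psi_\om,\om\}=0$.

Since vorticity is carried by the fluid, a solution never leaves the
\textbf{co-adjoint orbit}
\begin{equation}
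\OO_\om=\{\om\circ\eta^{-1}~:~\eta\in\dvol\}
\end{equation}
of its initial value. Here $\dvol$ is the group of smooth area-preserving
diffeomorphisms of $\Omb$. Arnold \cite{Arnold66} identified the steady-states
as the critical points of the energy on these orbits. One therefore expects a
non-degenerate steady-state to persist, in a unique way, on the nearby orbits.

Choffrut and \v Sver\'ak \cite{CS} proved this for flows whose vorticity and
stream function have no critical points. They label an orbit by the inverse
$\om^*=A_\om^{-1}$ of the distribution function
\begin{equation}
A_\om(\lambda)=|\{x\in\Om~:~\om(x)<\lambda\}|,
\end{equation}
and a steady-state by the function $F$ in $\Delta\psi=F(\psi)$. They then
invert the map $F\mapsto\om^*$. Its derivative involves $F'$, so it loses a
derivative. This leads them to the Nash-Moser theorem, and most of their work
goes into the tame estimates which that theorem requires. Uniqueness needs a
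separate compactness argument.

We do not solve for $F$. Let $a_\psi(x)$ be the area between the streamline
through $x$ and a fixed boundary component. A steady-state with $\om^*=g$ is
then the same thing as a solution of
\begin{equation}\label{eq:main}
\om=g\circ a_{\psi_\om}.
\end{equation}
Here $g$ is given, and the unknown $\om$ enters the right-hand side only
through its stream function. The mean value theorem, applied to level curves
written as graphs, linearizes $\psi\mapsto g\circ a_\psi$ as a map from $C^1$
to $C^0$. The map $\om\mapsto\psi_\om$ is compact from $C^0$ to $C^1$. So
\eqref{eq:main} is an ordinary fixed point problem in $C^0$, with a compact
linearization. One contraction gives existence and uniqueness together, and
smoothness follows from the equation.

The ingredients have a history. The labeling of orbits by $\om^*$, the identity
$\om^*=F\circ A_\psi^{-1}$ (for $F'>0$) of which \eqref{eq:main} is a pointwise
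form, and the use of non-degeneracy through the Fredholm alternative are all in
\cite{CS}. Elliptic equations involving the area inside a level curve go back
to Grad, Hu and Stevens \cite{GHS} in plasma physics. Mossino and Temam
\cite{MT} computed directional derivatives of the rearrangement map in that
setting, and Burton \cite{Burton} constructed steady flows with a prescribed
rearrangement by variational methods. Our linearized operator, with its average
over streamlines, appears in the stability theory of Lin \cite{Lin}. Writing
streamlines as graphs is the classical device of von Mises and
Dubreil-Jacotin. Danielski and Shnirelman \cite{DS} used it to parametrize
steady flows near a parallel flow in Banach spaces, with $F$ prescribed rather
than the orbit. For other perturbative constructions of steady flows, see
\cite{WV,CDG,EH}. What we add is the observation that \eqref{eq:main}, posed in
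$C^0$, reduces the theorem of \cite{CS} to the contraction principle. No result
from the works just mentioned is used in the proof.

\subsection{Statement of main result}

Let $\FF$ be the space of functions in $C^\infty(\Omb)$ which are constant on
each boundary component, and let $\UU$ consist of those which vanish on
$\Gamma_o$. Consider a reference steady-state
\begin{equation}
\omb=\Fb(\psib),\qquad \psib=\psi_{\omb},
\end{equation}
such that $\omb$ and $\psib$ have no critical points in $\Omb$. In particular
$\Fb'\neq0$ on the range of $\psib$. The linearized steady-state equation, in
which $f$ is a smooth function of one variable, is
\begin{equation}\label{eq:lin}
\Delta\phi=\Fb'(\psib)\phi+f(\psib),\qquad \phi\in\UU,\qquad
\int_{\Gamma_i}\frac{\partial\phi}{\partial N}=0 .
\end{equation}
The two non-degeneracy conditions of \cite{CS} are as follows.
\begin{itemize}
\item[(ND1)] If $\phi$ solves \eqref{eq:lin} with $f=0$, then $\phi=0$.
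\item[(ND2)] If $\phi$ solves \eqref{eq:lin} for some $f$, and
$\Delta\phi=\{\omb,\alpha\}$ for some $\alpha\in\UU$, then $\phi=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\omb=\Fb(\psib)$ be a steady-state such that $\omb$ and $\psib$ have no
critical points in $\Omb$, and suppose that {\rm (ND2)} holds. Then $\omb$ has
a neighborhood $\WW$ in $\FF$, open for the $C^1$-norm, such that every
co-adjoint orbit which meets $\WW$ has exactly one steady-state in $\WW$.
\end{theorem}

\noindent\textbf{Remark}\qquad This contains Theorem~1 of \cite{CS}, where
(ND1) is also assumed and $\WW$ is a neighborhood for the $C^{11}$-norm. The
Appendix gives a flow which satisfies (ND2) but not (ND1).

\subsection{Notation}

We write $\|\cdot\|_k$ for the $C^k$-norm, on $\Omb$ or on an interval. The
space $\FF^1$ consists of the functions in $C^1(\Omb)$ which are constant on
each boundary component. We set
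\begin{equation}
m=|\Om|,\qquad \T=\R/\mathbb Z,\qquad Z=[0,m]\times\T .
\end{equation}

\section{The solution operator $\om\mapsto\psi_\om$}

We need one standard fact about elliptic equations. The solution operator $D$
of the Dirichlet problem $\Delta u=\om$, $u_{|\partial\Om}=0$, is bounded from
$W^{k,4}(\Om)$ to $W^{k+2,4}(\Om)$ for every $k\geq0$; see Theorems~9.15 and
9.19 and Lemma~9.17 of \cite{GT}. In two dimensions $W^{k+2,4}(\Om)$ embeds
compactly in $C^{k+1}(\Omb)$.

\begin{lemma}[Linear estimates]\label{lem:K}
For $\om\in C^0(\Omb)$, problem \eqref{eq:stream} has a unique solution
$\psi_\om\in W^{2,4}(\Om)$, and $\psi_\om\in\FF^1$. Let $K\om$ be the solution
with $\gamma$ replaced by $0$. Then
\begin{equation}\label{eq:K}
\psi_\om=\psib+K(\om-\omb),
\end{equation}
and the linear operator $K\colon C^k(\Omb)\to C^{k+1}(\Omb)$ is compact for
every $k\geq0$.
\end{lemma}

\startproof
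Let $h$ be the harmonic function equal to $0$ on $\Gamma_o$ and to $1$ on
$\Gamma_i$. Its flux is $c=\int_{\Gamma_i}\partial_Nh=\int_\Om|\nabla h|^2>0$.
The first three conditions in \eqref{eq:stream} say that $\psi=D\om+th$ for
some $t\in\R$, and the last one determines $t$. In particular
$K\om=D\om-c^{-1}\big(\int_{\Gamma_i}\partial_ND\om\big)h$, and the claims
follow from the properties of $D$.
\stopproof

\section{Distribution functions and co-adjoint orbits}

\subsection{Action-angle coordinates}

The following construction is classical; compare \S50 of \cite{ArnoldMM}.

\begin{lemma}[$u^*$ determines the orbit]\label{lem:coords}
Let $u\in\FF$ have no critical points in $\Omb$. Then $u^*=A_u^{-1}$ is smooth
on $[0,m]$ with positive derivative, and there is a smooth diffeomorphism
$X_u\colon Z\to\Omb$ such that
\begin{equation}
X_u^*(dx_1\wedge dx_2)=ds\wedge d\theta,\qquad u(X_u(s,\theta))=u^*(s).
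\end{equation}
For two such functions $u$ and $v$, we have $v\in\OO_u$ if and only if
$v^*=u^*$.
\end{lemma}

\startproof
The extrema of $u$ are attained only on the boundary, so $u=\min u$ on one
component and $u=\max u$ on the other. Along the flow of
$\nabla u/|\nabla u|^2$ the function $u$ increases at unit speed. Starting this
flow from a parametrization of the first component, we obtain coordinates
$(\lambda,t)\in[\min u,\max u]\times\T$ on $\Omb$ in which $u=\lambda$.
Reversing $t$ if necessary, the area form is
$\rho(\lambda,t)\,d\lambda\wedge dt$ with $\rho$ smooth and positive. Then
$A_u'(\lambda)=\int_0^1\rho(\lambda,t)\,dt>0$, and
\begin{equation}
s=A_u(\lambda),\qquad
\theta=\frac1{A_u'(\lambda)}\int_0^t\rho(\lambda,t')\,dt'\pmod 1
\end{equation}
are coordinates with $ds\wedge d\theta=\rho\,d\lambda\wedge dt$ and $u=u^*(s)$.

If $v^*=u^*$, then $v=u\circ\eta^{-1}$ with $\eta=X_v\circ X_u^{-1}\in\dvol$.
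Conversely, elements of $\dvol$ preserve distribution functions.
\stopproof

From now on we identify $\Omb$ with $Z$ by means of $X_{\omb}$, and we write
$x=(s,\theta)$. The area element is $ds\,d\theta$, and
$\{u,v\}=\partial_su\,\partial_\theta v-\partial_\theta u\,\partial_sv$.
Set $\gb=\omb^{\,*}$. Since $\Fb'\neq0$, both $\omb$ and $\psib$ depend only on
$s$:
\begin{equation}\label{eq:ref}
\omb=\gb(s),\qquad \psib=\psib(s),\qquad
\gb'(s)=\Fb'(\psib(s))\,\psib'(s)>0 .
\end{equation}
We denote the average over the reference streamlines by
\begin{equation}
(P\phi)(s)=\int_\T\phi(s,\vartheta)\,d\vartheta .
\end{equation}

\subsection{Properties of the area function $a_u$}

Consider the open subsets of $\FF^1$
\begin{equation}
\RR=\{u\in\FF^1~:~\partial_su\neq0\ \text{on}\ Z\},\qquad
\RR_+=\{u\in\FF^1~:~\partial_su>0\ \text{on}\ Z\}.
\end{equation}
We have $\psib\in\RR$ and $\omb\in\RR_+$. If $u\in\RR$, the functions
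$u(\cdot,\vartheta)$ are strictly monotone and all have the same range. The
level set of $u$ through a point $x$ is therefore a graph
$s=\sigma_u(x,\vartheta)$ over $\vartheta\in\T$, defined by
\begin{equation}
u(\sigma_u(x,\vartheta),\vartheta)=u(x).
\end{equation}
The area between this graph and the boundary component $\{s=0\}$ is
\begin{equation}
a_u(x)=\int_\T\sigma_u(x,\vartheta)\,d\vartheta\in[0,m].
\end{equation}
It depends only on the level curves of $u$. For the reference flow,
$\sigma_{\psib}(x,\vartheta)=a_{\psib}(x)=s$.

Everything we need about the dependence on $u$ comes from one identity. Let
$u,v\in\RR$ and $\phi=v-u$, and fix $(x,\vartheta)$. By the definition of
$\sigma_u$ and $\sigma_v$,
\[
v(\sigma_v,\vartheta)-v(\sigma_u,\vartheta)
=v(x)-u(x)-\phi(\sigma_u,\vartheta)=\phi(x)-\phi(\sigma_u,\vartheta).
\]
The mean value theorem gives a point $\xi$ between $\sigma_u$ and $\sigma_v$
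such that
\begin{equation}\label{eq:key}
\sigma_v-\sigma_u
=\frac{\phi(x)-\phi(\sigma_u,\vartheta)}{\partial_sv(\xi,\vartheta)} .
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
\|\sigma_v-\sigma_u\|_0\leq\frac{2\|v-u\|_0}{\min|\partial_sv|}.
\end{equation}

\begin{lemma}[Regularity and continuity]\label{lem:area}
Let $u\in\RR$.
\begin{enumerate}
\item We have $a_u\in\RR_+$, and $a_u=B_u\circ u$ for a diffeomorphism $B_u$ of
the range of $u$ onto $[0,m]$. If $u$ is $C^k$, $k\geq1$, then so are $B_u$ and
$a_u$.
\item If $u\in\RR_+$, then $u=u^*\circ a_u$.
\item The maps $u\mapsto a_u$ on $\RR$ and $u\mapsto u^*$ on $\RR_+$ are
continuous from $C^1$ to $C^1$.
\end{enumerate}
\end{lemma}

\startproof
The map $(s,\vartheta)\mapsto(u(s,\vartheta),\vartheta)$ is a
$C^k$-diffeomorphism of $Z$ onto $u(Z)\times\T$. Write its inverse as
$(\lambda,\vartheta)\mapsto(b(\lambda,\vartheta),\vartheta)$, and set
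$B_u(\lambda)=\int_\T b(\lambda,\vartheta)\,d\vartheta$. Then $B_u$ is $C^k$,
it takes the values $0$ and $m$ at the ends of $u(Z)$, and its derivative has
the sign of $\partial_su$. Moreover $a_u=B_u\circ u$, and
\begin{equation}\label{eq:grad}
\nabla a_u(x)=\nabla u(x)\int_\T
\frac{d\vartheta}{\partial_su(\sigma_u(x,\vartheta),\vartheta)} .
\end{equation}
This proves part~1. If $u\in\RR_+$, then $\{u<\lambda\}$ is the region below
the graph of $b(\lambda,\cdot)$. Hence $B_u=A_u$, which proves part~2.

The continuity of $u\mapsto a_u$ follows from \eqref{eq:lip} and
\eqref{eq:grad}. By part~2, $u^*=u(\cdot,0)\circ a_u(\cdot,0)^{-1}$, where
$a_u(\cdot,0)$ is a $C^1$-diffeomorphism of $[0,m]$. Since composition and
inversion are continuous in $C^1$, so is $u\mapsto u^*$.
\stopproof

\begin{lemma}[The steady-state equation on an orbit]\label{lem:steady}
Let $\om$ be smooth, and suppose that $\psi=\psi_\om\in\RR$. Let
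$g\in C^\infty([0,m])$ with $g'>0$. Then $\om=g\circ a_\psi$ if and only if
$\om$ is a steady-state in $\RR_+$ with $\om^*=g$.
\end{lemma}

\startproof
Suppose that $\om\in\RR_+$ is steady. Then $\psi$ is constant along each level
curve of $\om$. Since the level sets of both functions are graphs over $\T$,
they coincide. Thus $a_\psi=a_\om$, and $\om=\om^*\circ a_\psi$ by
Lemma~\ref{lem:area}.

Conversely, suppose that $\om=g\circ a_\psi$. Then $\om\in\RR_+$, and
$\om=(g\circ B_\psi)(\psi)$ is a strictly monotone function of $\psi$. Hence
$\om$ is steady and $a_\om=a_\psi$. It follows that
$g\circ a_\om=\om=\om^*\circ a_\om$, and $g=\om^*$ because $a_\om$ maps onto
$[0,m]$.
\stopproof

\subsection{The linearization of $u\mapsto g\circ a_u$}

\begin{proposition}\label{prop:diff}
Let $\epsilon>0$. If $u,v\in\RR$ are sufficiently close to $\psib$ in $C^1$,
and $g$ is sufficiently close to $\gb$ in $C^1([0,m])$, then $\phi=v-u$
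satisfies
\begin{equation}
\big\|g\circ a_v-g\circ a_u-\Fb'(\psib)(\phi-P\phi)\big\|_0
\leq\epsilon\|\phi\|_1 .
\end{equation}
\end{proposition}

\startproof
Let $o(1)$ denote quantities which tend to zero as $(u,v,g)\to(\psib,\psib,\gb)$
in $C^1$, uniformly in $x=(s,\theta)$ and $\vartheta$. By \eqref{eq:lip}, both
$\sigma_u$ and $\sigma_v$ equal $s+o(1)$. The same is then true of $a_u$, of
$a_v$, and of the point $\xi$ in \eqref{eq:key}. Consequently
\[
\partial_sv(\xi,\vartheta)=\psib'(s)+o(1),\qquad
\phi(\sigma_u,\vartheta)=\phi(s,\vartheta)+o(1)\|\phi\|_1 .
\]
Since $\psib'$ is bounded away from zero, \eqref{eq:key} becomes
\[
\sigma_v-\sigma_u=\frac{\phi(x)-\phi(s,\vartheta)}{\psib'(s)}+o(1)\|\phi\|_1 .
\]
Integrating in $\vartheta$, we find
$a_v-a_u=(\phi-P\phi)/\psib'+o(1)\|\phi\|_1$. By the mean value theorem,
$g(a_v)-g(a_u)=(\gb'(s)+o(1))(a_v-a_u)$. Finally $\gb'/\psib'=\Fb'(\psib)$ by
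\eqref{eq:ref}.
\stopproof

\section{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Outline of proof}\\
By Proposition~\ref{prop:diff} and \eqref{eq:K}, the right-hand side of
\eqref{eq:main} is linearized at $(\omb,\gb)$ by the operator
\begin{equation}
L\nu=\Fb'(\psib)\,(K\nu-PK\nu),\qquad \nu\in C^0(\Omb).
\end{equation}
We show that (ND2) makes $\Id-L$ invertible, solve \eqref{eq:main} by
contraction, and read off the theorem.

\subsection{$\Id-L$ is invertible}

\begin{lemma}\label{lem:inv}
If {\rm (ND2)} holds, then $\Id-L$ is an isomorphism of $C^0(\Omb)$.
\end{lemma}

\startproof
By Lemma~\ref{lem:K}, $L$ is compact on $C^0(\Omb)$. By the Fredholm
alternative, it suffices to show that $\nu=L\nu$ implies $\nu=0$. Such a $\nu$
is smooth, because $L$ maps $C^k$ into $C^{k+1}$ for every $k$. Thus
$\phi=K\nu$ is smooth, satisfies the boundary conditions in \eqref{eq:lin}, and
solves
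\begin{equation}
\Delta\phi=\nu=\Fb'(\psib)\phi-\Fb'(\psib)P\phi .
\end{equation}
The last term is a smooth function of $s$, hence of $\psib$. So $\phi$ solves
\eqref{eq:lin} for some $f$. Now set
\begin{equation}
\alpha(s,\theta)=\frac1{\psib'(s)}\int_0^\theta
\big(\phi(s,\vartheta)-P\phi(s)\big)\,d\vartheta .
\end{equation}
The integrand has mean zero, so $\alpha$ is a smooth function on $Z$. It
vanishes on the boundary, where $\phi=P\phi$, so $\alpha\in\UU$. By
\eqref{eq:ref},
\[
\{\omb,\alpha\}=\gb'\,\partial_\theta\alpha=\Fb'(\psib)(\phi-P\phi)=\Delta\phi .
\]
Condition (ND2) gives $\phi=0$, and hence $\nu=0$.
\stopproof

\subsection{Solution of $\om=g\circ a_{\psi_\om}$}

\begin{proposition}\label{prop:fixed}
There exist $r,\delta>0$ with the following properties. On the ball
\[
\mathcal B=\{\om\in C^0(\Omb)~:~\|\om-\omb\|_0\leq r\}
\]
we have $\psi_\om\in\RR$. If $\|g-\gb\|_1<\delta$, then $g'>0$, and
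\eqref{eq:main} has exactly one solution $\om_g$ in $\mathcal B$. This solution
satisfies $\|\om_g-\omb\|_0<r$, and it is smooth if $g$ is smooth.
\end{proposition}

\startproof
\nextstep{The contraction}
Let $M$ be the norm of $(\Id-L)^{-1}$ on $C^0$, and let $C$ be the norm of
$K\colon C^0\to C^1$. By \eqref{eq:K}, $\|\psi_\om-\psib\|_1\leq Cr$ on
$\mathcal B$. Choose $r$ so small that $\psi_\om\in\RR$ on $\mathcal B$, and
that Proposition~\ref{prop:diff} applies with $\epsilon=1/(2MC)$ to any two of
these stream functions and any $g$ with $\|g-\gb\|_1\leq r$. Set
\[
\delta=\min\{r,\ r/(2M),\ \min\gb'\},
\]
and let $\|g-\gb\|_1<\delta$. Then $g'>0$. The solutions of \eqref{eq:main} in
$\mathcal B$ are the fixed points of
\begin{equation}
T_g(\om)=(\Id-L)^{-1}\big(g\circ a_{\psi_\om}-L\om\big).
\end{equation}
For $\om_1,\om_2\in\mathcal B$, apply Proposition~\ref{prop:diff} with
$u=\psi_{\om_1}$, $v=\psi_{\om_2}$, and $\phi=K(\om_2-\om_1)$. It gives
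\begin{equation}\label{eq:contr}
\|T_g(\om_2)-T_g(\om_1)\|_0\leq M\epsilon\|K(\om_2-\om_1)\|_1
\leq\tfrac12\|\om_2-\om_1\|_0 .
\end{equation}
Since $a_{\psib}=s$ and $\omb=\gb(s)$, we also have
\[
\|T_g(\omb)-\omb\|_0=\big\|(\Id-L)^{-1}\big(g(s)-\gb(s)\big)\big\|_0
<M\delta\leq r/2 .
\]
Thus $T_g$ is a contraction of $\mathcal B$ into its interior. It has a unique
fixed point $\om_g$, which lies in the interior.
\stopstep

\nextstep{The solution is smooth}
Let $g$ be smooth, and write $\om=\om_g$. If $\om\in C^k$ for some $k\geq0$,
then $\psi_\om\in C^{k+1}$ by Lemma~\ref{lem:K}. Hence
$\om=g\circ a_{\psi_\om}\in C^{k+1}$ by Lemma~\ref{lem:area}. By induction,
$\om$ is smooth.
\stopproof

\subsection{Existence and uniqueness on each orbit}

Define
\begin{equation}
\WW=\{\om\in\FF\cap\RR_+~:~\|\om-\omb\|_0<r,\quad \|\om^*-\gb\|_1<\delta\}.
\end{equation}
This set contains $\omb$, and by part~3 of Lemma~\ref{lem:area} it is open in
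$\FF$ for the $C^1$-norm. Take any $\om_0\in\WW$ and set $g=\om_0^*$. By
Lemma~\ref{lem:coords}, $g$ is smooth.

\setcounter{step}{0}
\nextstep{Existence}
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:steady}, $\om_g$ is a
steady-state in $\FF\cap\RR_+$ with $\om_g^*=g$ and $\|\om_g-\omb\|_0<r$. Hence
$\om_g\in\WW$, and $\om_g\in\OO_{\om_0}$ by Lemma~\ref{lem:coords}.
\stopstep

\nextstep{Uniqueness}
Let $\om\in\WW\cap\OO_{\om_0}$ be a steady-state. Then $\om^*=g$ and
$\om\in\mathcal B$, so $\psi_\om\in\RR$. By Lemma~\ref{lem:steady}, $\om$
solves \eqref{eq:main}. Therefore $\om=\om_g$, and Theorem~\ref{thm:main} is
proved.
\stopproof

\noindent\textbf{Remarks}
\begin{enumerate}
\item The correspondence is continuous. We have
$\|T_{g_1}(\om)-T_{g_2}(\om)\|_0\leq M\|g_1-g_2\|_0$, so \eqref{eq:contr} gives
\[
\|\om_{g_1}-\om_{g_2}\|_0\leq2M\|g_1-g_2\|_0 .
\]
By \eqref{eq:main} and Lemmas~\ref{lem:K} and~\ref{lem:area}, the map
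$g\mapsto\om_g$ is then continuous from $C^1$ to $C^1$, as is its inverse
$\om\mapsto\om^*$.

\item The theorem remains true if orbits are defined with the identity
component of $\dvol$. Only existence needs a comment. The functions
$\om_t=(1-t)\om_0+t\om_g$, $0\leq t\leq1$, lie in $\FF\cap\RR_+$. With a fixed
parametrization of the initial curve, the maps $X_{\om_t}$ of
Lemma~\ref{lem:coords} depend smoothly on $t$. So
$X_{\om_t}\circ X_{\om_0}^{-1}$ is a path in $\dvol$ from the identity to a
diffeomorphism which carries $\om_0$ to $\om_g$.
\end{enumerate}

\section{Appendix: a steady-state which satisfies (ND2) but not (ND1)}

This example plays no part in the proof. Let $\Om=\{1<\varrho<2\}$, where
$\varrho=|x|$. Let $\kappa>0$ be the first eigenvalue of $-\Delta$ with the
Dirichlet condition on $\Gamma_o$ and the Neumann condition on $\Gamma_i$. Its
eigenfunction $\phi_0$ is radial, and $\kappa$ is strictly smaller than the
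first Dirichlet eigenvalue of $\Om$. The operator
$-\Delta+\varrho^{-2}-\kappa$ is therefore coercive on $H^1_0(\Om)$, so
\[
-\Delta w+\varrho^{-2}w-\kappa w=0,\qquad w_{|\partial\Om}=1
\]
has a unique solution. It is radial, and it is positive by the maximum
principle. Set $\psib(\varrho)=\int_2^\varrho w$, and let $\gamma$ be its
circulation around $\Gamma_i$. The equation for $w$ says that
$\partial_\varrho(\Delta\psib+\kappa\psib)=0$. Hence $\omb=c-\kappa\psib$ for a
constant $c$. This is a steady-state with $\Fb'=-\kappa$, and neither $\omb$
nor $\psib$ has critical points. The function $\phi_0$ violates (ND1).

Now let $\phi$ be as in (ND2). Then $\Delta\phi=\{\omb,\alpha\}$ has mean zero
on every circle $\varrho=\text{const}$. The circular mean of $\phi$ is thus
harmonic and satisfies the boundary conditions in \eqref{eq:lin}, so it
vanishes. It follows that $\phi=0$ on $\partial\Om$. Averaging \eqref{eq:lin}
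over circles gives $f(\psib)=0$, and so $\Delta\phi+\kappa\phi=0$. Since
$\kappa$ is not a Dirichlet eigenvalue, $\phi=0$. Thus (ND2) holds.

\end{document}
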